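\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\Dcris}{\mathbf{D}_{\cris}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dX}{\mathcal{X}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
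\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Refined Selmer Equations via Symmetry]{Refined Selmer Equations in depth two via a $\GL_2$-Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{BBK}, the depth~$2$ refined Chabauty--Kim loci of $\PP^1\setminus\{0,1,\infty\}$ over $\ZZ[1/2]$ and $\ZZ[1/2q]$ were described in terms of the $p$-adic dilogarithm. We give a simpler proof of this description. The group $\GL_2(\QQ_p)$ acts Galois-equivariantly on the depth~$2$ fundamental group, and this forces the non-abelian part of the localization map to be an alternating bilinear form. The same action accounts for the $S_3$-symmetry of the loci, so we need neither mixed Tate categories nor a change of basepoint. That the constants in the equations are computable follows from an elementary maximum principle.
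\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $\dX=\PP^1_\ZZ\setminus\{0,1,\infty\}$, and fix a finite set of primes~$S$ and a prime $p\notin S$. Kim's method \cite{Kim05}, in the refined form due to Betts and Dogra \cite{BD}, attaches to each depth~$n$ a \emph{refined Chabauty--Kim locus}
\[
\dX(\ZZ_S)\subseteq\dX(\ZZ_p)^{\min}_{S,n}\subseteq\dX(\ZZ_p),
\]
where $\ZZ_S$ is the ring of $S$-integers. Best, Betts, Kumpitsch, L\"udtke, McAndrew, Qian, Studnia and Xu computed this locus for $n=2$ and $|S|\leq2$ \cite[Theorems~A and~B]{BBK}. Our purpose is to give a simpler proof of their two theorems. In the statements, $S_3$ is the group of automorphisms of~$\dX$ generated by $z\mapsto1-z$ and $z\mapsto1/z$, and $\Li_2$ is Coleman's $p$-adic dilogarithm.

\begin{theorema}[Proposition~\ref{prop:one}]\label{thm:A}
For every odd prime~$p$, the locus $\dX(\ZZ_p)^{\min}_{\{2\},2}$ is the union of the $S_3$-orbits of those $\zeta\in\ZZ_p$ which satisfy $\zeta^{p-1}=1$, $\zeta\neq1$ and $\Li_2(\zeta)=0$.
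\end{theorema}

\begin{theorema}[Theorem~\ref{thm:two}]\label{thm:B}
For distinct odd primes $p$ and~$q$, the locus $\dX(\ZZ_p)^{\min}_{\{2,q\},2}$ is the union of the $S_3$-orbits of the solutions $z\in\dX(\ZZ_p)$ of
\[
a_{2,q}\Li_2(z)=a_{q,2}\Li_2(1-z).
\]
The constants $a_{2,q},a_{q,2}\in\QQ_p$, defined in \S\ref{subsec:loc} as in \cite{BBK}, are computable, and at least one of them is non-zero.
\end{theorema}

The main difficulty is to determine the localization map from the global Selmer scheme to the local one. The proof in \cite{BBK} imports the main theorem of Dan-Cohen and Wewers \cite{DCW}, by which the last coordinate of this map is bilinear, together with their relation $a_{\ell,q}+a_{q,\ell}=\log(\ell)\log(q)$. Both are proved there by means of the Hopf algebras of mixed Tate categories. The proof then establishes basepoint independence and functoriality of refined loci in order to use the $S_3$-action, and it computes the constants by a double induction with a search for a cycle at each step. A later derivation \cite[\S3]{Lud24} uses the formulas of Corwin and Dan-Cohen \cite{CDC} for the motivic Selmer scheme, together with the motivic--\'etale comparison and the functoriality proved in \cite{BKL}. That approach, developed further in \cite{Lud26,LL}, has the advantage of working in any depth.

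In depth~$2$ one can argue directly. The Lie algebra of the fundamental group is $V\oplus\bigwedge^2V$ with $V=\QQ_p(1)^2$. The Galois group acts on~$V$ by scalars, so it commutes with the whole of $\GL_2(\QQ_p)$, although almost none of these matrices come from automorphisms of~$\dX$. The localization map must be equivariant. In logarithmic coordinates, its last component is therefore a polynomial $h(x,y)$ in two vectors satisfying
\[
h(\lambda x,y)=\lambda h(x,y),\qquad h(y,x)=-h(x,y),
\]
that is, an alternating bilinear form. This gives both results of Dan-Cohen and Wewers at once. The $S_3$-symmetry is the restriction of the same action to a finite subgroup. Computability reduces to linear algebra once we know that solutions of the unit equation span a certain exterior square, and we prove this by looking at one integer at which a linear form is largest.

The results we quote are listed in \S\ref{subsec:background}. They are the usual foundations of Kim's method for~$\dX$, all of which the earlier proofs also use. We assume no result of \cite{BBK}, and nothing about the localization map beyond depth~$1$.

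Several ideas are borrowed. Kim \cite{Kim10} used the action of the \emph{scalars} on a depth~$2$ fundamental group, in logarithmic coordinates, to study punctured elliptic curves. Our observation is that for~$\dX$ this action extends to~$\GL_2$, and that the larger group determines the shape of the localization map. Lemma~\ref{lem:selmer} is standard (compare \cite{DCW}). The splitting argument in \S\ref{subsec:GL2}, the local conditions in \S\ref{subsec:refined} and the idea of working up to~$S_3$ follow \cite{BBK}. The sources of Proposition~\ref{prop:span} are given in Remark~\ref{rem:tate}.

Throughout, $p$ is an odd prime and $\log$ is the $p$-adic logarithm. Its kernel on $\ZZ_p^\times$ is the group of $(p-1)$-st roots of unity, so $\log(\ell)\neq0$ for every prime $\ell\neq p$.

\section{The $S$-Unit Equation and Steinberg Elements}

We start with the elementary statement behind the computability of the constants. It is used for nothing else. Write $[t]$ for the class of an $S$-unit~$t$ in $\ZZ_S^\times\otimes\QQ$. The \emph{height} of a fraction $a/b$ in lowest terms is $\max(|a|,|b|)$.

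\begin{prop}\label{prop:span}
Let $N\geq3$ and let $S$ consist of all primes $\leq N$ other than~$p$. Then $\bigwedge^2(\ZZ_S^\times\otimes\QQ)$ is spanned by the Steinberg elements $[t]\wedge[1-t]$ with $t\in\dX(\ZZ_S)$ of height at most~$N^2$.
\end{prop}

\begin{proof}
Suppose that a non-zero linear form~$B$ kills these elements, and write $B(a,b)\in\QQ$ for its value on $[a]\wedge[b]$. Let $\ell\in S$ be the least prime such that $B(\ell',\ell)\neq0$ for some smaller prime $\ell'\in S$. If $3\in S$ then $B(2,3)=B(-2,3)=0$, so in any case $\ell\geq5$. Let $K$ be the set of integers prime to~$p$ of absolute value less than~$\ell$. Then $2,4\in K$, and $B$ vanishes on $K\times K$. Choose $k\in K$ so that
\[
M\coloneqq|B(k,\ell)|
\]
is maximal. By the choice of~$\ell$ we have $M>0$.

We claim that $k^2=r+\ell m$ for some $r\in K\cup2K$ and $m\in K$. There are four integers $r\equiv k^2\pmod\ell$ with $|r|<2\ell$. The middle two satisfy $|r|<\ell$. The outer two differ by~$3\ell$, so exactly one of them is odd, and we discard it. This leaves three values of~$r$, corresponding to three consecutive values of $m=(k^2-r)/\ell$. As $p\geq3$ and $p\neq\ell$, the prime~$p$ divides $r$ in at most one case and $m$ in at most one case. So we can choose $r$ and~$m$ both prime to~$p$. Then $r\in K\cup2K$, and $m\in K$ because $\ell|m|\leq(\ell-1)^2+2(\ell-1)<\ell^2$.

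Now $t=r/k^2$ has height at most~$N^2$, and both $t$ and $1-t=\ell m/k^2$ are $S$-units. Since $B$ vanishes on $K\times K$, we get
\[
0=B(t,1-t)=B(t,\ell)=B(r,\ell)-2B(k,\ell).
\]
Hence
\[
2M=|B(r,\ell)|\leq M+|B(2,\ell)|=M+\tfrac12|B(4,\ell)|\leq\tfrac32M,
\]
which contradicts $M>0$.
\end{proof}

\begin{rem}\label{rem:tate}
This is a variant of Tate's computation of $K_2(\QQ)$ \cite[Theorem~11.6]{Mil}, which was first applied to the present problem in \cite[\S11]{DCW}. The choice among three values of~$r$ to avoid multiples of~$p$ comes from \cite{BBK}. Squaring an extremal~$k$ takes the place of the inner induction and the cycle search used there.
\end{rem}

\section{Refined Selmer Schemes and the $\GL_2$-Action}

\subsection{The Chabauty--Kim method in depth 2}\label{subsec:background}

Let $S$ be a finite set of primes not containing~$p$, and put $T=S\cup\{p\}$. Let $G_T$ be the Galois group of the maximal extension of~$\QQ$ unramified at all primes outside~$T$, and let $G_\ell$ be the absolute Galois group of~$\QQ_\ell$.

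Let $U$ be the depth~$2$ quotient of the $\QQ_p$-pro-unipotent \'etale fundamental group of $\dX_{\overline{\QQ}}$, based at the tangent vector~$\overrightarrow{01}$. The map $(z,1-z)\colon\dX\to\mathbb{G}_m^2$ identifies its abelianization with $V=\QQ_p(1)^2$. The fundamental group is free on two generators, so the commutator subgroup of~$U$ is $\bigwedge^2V$ and we have a central extension
\begin{equation}\label{eq:central}
1\to\QQ_p(2)\to U\to V\to1.
\end{equation}

The cohomology functors $H^1(G_T,U)$ and $H^1(G_\ell,U)$ are affine $\QQ_p$-schemes of finite type \cite[\S1]{Kim05}. A class in $H^1(G_p,U)$ is \emph{crystalline} if it becomes trivial over~$B_{\cris}$, and these classes form the local Selmer scheme $H^1_f(G_p,U)$. Its preimage in $H^1(G_T,U)$ is the global Selmer scheme $\Sel_{S,2}$. Restriction to~$G_p$ is a morphism of schemes
\[
\loc_p\colon\Sel_{S,2}\to H^1_f(G_p,U).
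\]
For $z\in\dX(\QQ_\ell)$, let $j_\ell(z)\in H^1(G_\ell,U)$ be the class of the right torsor of paths from $\overrightarrow{01}$ to~$z$.

We use the following standard results.

\begin{enumerate}[label=(\roman*),leftmargin=*,itemsep=4pt]
\item\label{in:kummer} \emph{Kummer theory.} We have $H^1(G_T,\QQ_p(1))=\ZZ_T^\times\otimes\QQ_p$. For $\ell\neq p$, the valuation $\ord_\ell$ identifies $H^1(G_\ell,\QQ_p(1))$ with~$\QQ_p$. At~$p$, the crystalline classes are those of valuation zero, and $\log$ identifies them with~$\QQ_p$ \cite[Example~3.9]{BK}. The image of $j_\ell(z)$ in $H^1(G_\ell,V)$ is the Kummer class of $(z,1-z)$.

\item\label{in:vanishing} \emph{Cohomology of $\QQ_p(2)$.} The groups $H^1(G,\QQ_p(2))$ and $H^2(G,\QQ_p(2))$ vanish for $G=G_T$ by Soul\'e's theorem \cite[Theorem~1]{Sou}. They vanish for $G=G_\ell$ with $\ell\neq p$ by local duality and the Euler characteristic formula. Every class in $H^1(G_p,\QQ_p(2))$ is crystalline \cite[Example~3.9]{BK}.

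\item\label{in:comparison} \emph{The de Rham fundamental group} \cite{Del,Ols}. The representation $\Lie U$ is unramified outside~$p$ and crystalline at~$p$. Fontaine's functor $\Dcris$ takes it to the filtered Lie algebra of the depth~$2$ de Rham fundamental group~$U^{\dR}$. This has the basis $e_0,e_1,[e_0,e_1]$, where $e_0,e_1$ are the standard generators dual to $\frac{dz}z,\frac{dz}{z-1}$. Its Hodge filtration has $F^0=0$ and $F^{-1}=\langle e_0,e_1\rangle$.

\item\label{in:local} \emph{The local Selmer scheme} (\cite{Kim05,Kim09} and \cite[Proposition~1.4]{Kim12}; see also \cite[\S7]{DCW}). For a crystalline torsor~$P$, the $U^{\dR}$-torsor $\Dcris(P)$ has a unique point $\gamma^H$ in~$F^0$ and a unique Frobenius-fixed point~$\gamma^\varphi$. The rule $\gamma^\varphi=\gamma^H\beta(P)$ defines an isomorphism of schemes
\[
\beta\colon H^1_f(G_p,U)\xrightarrow{\sim}U^{\dR}
\]
which lifts the map $(\log,\log)$ on $H^1_f(G_p,V)$. The classes $j_p(z)$ for $z\in\dX(\ZZ_p)$ form a Zariski-dense subset of $H^1_f(G_p,U)$. If $e_0,e_1$ are represented by the elementary matrices $E_{12},E_{23}$, then
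\[
\beta(j_p(z))=\begin{pmatrix}1&\log(z)&-\Li_2(z)\\0&1&\log(1-z)\\0&0&1\end{pmatrix}.
\]

\item\label{in:dilog} \emph{The dilogarithm.} The function $D(z)\coloneqq\Li_2(z)+\frac12\log(z)\log(1-z)$ satisfies $D(1-z)=D(1/z)=-D(z)$ \cite[Proposition~6.4]{Col}. Its values can be computed to any prescribed $p$-adic precision \cite{BdJ}.
\end{enumerate}

We identify $H^1_f(G_p,U)$ with~$\AA^3$ using~$\beta$ and the \emph{logarithmic} coordinates
\begin{equation}\label{eq:coordinates}
(u,v,w)\longleftrightarrow\exp\bigl(ue_0+ve_1+w[e_0,e_1]\bigr)=\begin{pmatrix}1&u&w+\frac12uv\\0&1&v\\0&0&1\end{pmatrix}.
\end{equation}
In these coordinates the formula in~\ref{in:local} reads
\begin{equation}\label{eq:jp}
j_p(z)=\bigl(\log(z),\log(1-z),-D(z)\bigr).
\end{equation}

On the global side, put $E_S=\ZZ_S^\times\otimes\QQ_p$. We view it as an affine space with points $x=\sum_{\ell\in S}x_\ell[\ell]$, and we extend $\log$ to a linear form on it.

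\begin{lemma}\label{lem:selmer}
The subscheme $H^1_f(G_p,U)$ is the preimage of $H^1_f(G_p,V)$ in $H^1(G_p,U)$, and so is closed. Abelianization induces isomorphisms
\[
\Sel_{S,2}\cong E_S\times E_S\qquad\text{and}\qquad H^1(G_\ell,U)\cong\AA^2\quad(\ell\neq p).
\]
\end{lemma}

\begin{proof}
Since \eqref{eq:central} is central, the non-empty fibres of $H^1(G,U)\to H^1(G,V)$ are the orbits of $H^1(G,\QQ_p(2))$, and the obstruction to lifting a class lies in $H^2(G,\QQ_p(2))$. The same holds on points over any $\QQ_p$-algebra~$R$, with these two groups tensored with~$R$. By~\ref{in:vanishing}, the map is thus an isomorphism for $G=G_T$ and for $G=G_\ell$ with $\ell\neq p$.

For $G=G_p$, every class in $H^1(G_p,\QQ_p(2))$ becomes trivial over~$B_{\cris}$, so $H^1_f(G_p,U)$ is a union of fibres. Its image is $H^1_f(G_p,V)$ by~\ref{in:local}, because $U^{\dR}$ surjects onto its abelianization. This proves the first assertion. It follows that $\Sel_{S,2}$ is isomorphic to the subspace of $H^1(G_T,V)$ of classes crystalline at~$p$. Now apply~\ref{in:kummer}.
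\end{proof}

\subsection{The $\GL_2$-action}\label{subsec:GL2}

The representation $\Lie U$ is an extension of $\QQ_p(1)^2$ by $\QQ_p(2)$. By~\ref{in:comparison}, its class is a pair of elements of $H^1(G_{\{p\}},\QQ_p(1))$ which are crystalline at~$p$. By~\ref{in:kummer}, these lie in $\ZZ^\times\otimes\QQ_p=0$. So we have a Galois-equivariant splitting
\[
\Lie U=V\oplus{\textstyle\bigwedge^2}V,
\]
in which $\bigwedge^2V$ is central and the bracket on~$V$ is the wedge product.

A matrix $A\in\GL_2(\QQ_p)$ acts on $V=\QQ_p(1)^2$ and commutes with the Galois action. Hence $A\oplus\det(A)$ is a Galois-equivariant automorphism of the Lie algebra $\Lie U$, and so of the group~$U$. Composing cocycles with it gives actions of $\GL_2(\QQ_p)$ on $\Sel_{S,2}$ and $H^1_f(G_p,U)$. The map $\loc_p$ is equivariant, since it is restriction of cocycles.

\begin{lemma}\label{lem:action}
The matrix~$A$ acts on $\Sel_{S,2}=E_S\times E_S$ by multiplying the column vector $(x,y)$, and on $H^1_f(G_p,U)=\AA^3$ by
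\[
(u,v,w)\mapsto\bigl(A(u,v),\det(A)w\bigr).
\]
\end{lemma}

\begin{proof}
The first statement holds because the coordinates on $\Sel_{S,2}$ come from $H^1(G_T,V)$.

For the second, consider the automorphism of $\Lie U^{\dR}$ obtained from~$A$ by applying~$\Dcris$. It preserves $F^{-1}=\langle e_0,e_1\rangle$ and induces the matrix~$A$ on the abelianization. So it acts by~$A$ on $\langle e_0,e_1\rangle$ and by $\det(A)$ on $[e_0,e_1]$, which is the stated formula. It remains to see that $\beta$ is equivariant. The torsor $A_*P$ is the scheme~$P$ with the same Galois action, on which $g\in U$ now acts as $A^{-1}(g)$ did. The points $\gamma^H$ and~$\gamma^\varphi$ do not depend on the action of~$U$, so $\beta(A_*P)=A(\beta(P))$.
\end{proof}

\subsection{The localization map}\label{subsec:loc}

We come to the key step.

\begin{prop}\label{prop:loc}
There is an alternating bilinear form~$h$ on~$E_S$ such that
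\[
\loc_p(x,y)=\bigl(\log(x),\log(y),h(x,y)\bigr).
\]
For $t\in\dX(\ZZ_S)$ we have $h([t],[1-t])=-D(t)$.
\end{prop}

\begin{proof}
The first two components are given by~\ref{in:local}. The third is a polynomial $h(x,y)$, because $\loc_p$ is a morphism of affine spaces. By Lemma~\ref{lem:action}, equivariance under $\left(\begin{smallmatrix}\lambda&0\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ gives
\[
h(\lambda x,y)=\lambda h(x,y)\quad(\lambda\in\QQ_p^\times),\qquad h(y,x)=-h(x,y).
\]
By the first identity, every monomial of~$h$ has degree one in~$x$. By the second, $h$ is then also linear in~$y$, and alternating.

The torsor of paths to $t\in\dX(\ZZ_S)$ is the point $([t],[1-t])$ of $\Sel_{S,2}$, and it restricts to~$j_p(t)$. So the last assertion follows from~\eqref{eq:jp}.
\end{proof}

For $\ell,q\in S$ put $c_{\ell,q}=h([\ell],[q])$. This number does not change when $S$ is enlarged, since inflating a class to a larger group~$G_{T'}$ changes neither its Kummer classes nor its restriction to~$G_p$.

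The constant $a_{\ell,q}$ is by definition the coefficient of $x_\ell y_q$ in the top right matrix entry of $\loc_p(x,y)$. By~\eqref{eq:coordinates}, that entry is $h(x,y)+\frac12\log(x)\log(y)$. Therefore
\begin{equation}\label{eq:a}
a_{\ell,q}=\tfrac12\log(\ell)\log(q)+c_{\ell,q},\qquad a_{q,\ell}=\tfrac12\log(\ell)\log(q)-c_{\ell,q}.
\end{equation}

\begin{cor}\label{cor:constants}
For all primes $\ell,q\neq p$, the numbers $a_{\ell,q}$ and $a_{q,\ell}$ are computable and have non-zero sum.
\end{cor}

\begin{proof}
The sum is $\log(\ell)\log(q)\neq0$. Let $N=\max(3,\ell,q)$ and take $S$ as in Proposition~\ref{prop:span}. List the finitely many $t\in\dX(\ZZ_S)$ of height at most~$N^2$. By that proposition, the linear system
\[
[\ell]\wedge[q]=\sum_t\lambda_t\,[t]\wedge[1-t]
\]
has a rational solution $(\lambda_t)$, which Gaussian elimination finds. Applying~$h$ gives $c_{\ell,q}=-\sum_t\lambda_tD(t)$. We conclude by~\ref{in:dilog} and~\eqref{eq:a}.
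\end{proof}

For example, if $q=2^n\pm1$, then $t=\pm q$ has $[t]\wedge[1-t]=-n[2]\wedge[q]$. So $c_{2,q}=\frac1nD(\pm q)$ and $a_{q,2}=-\frac1n\Li_2(\pm q)$, which is the value found in \cite{BBK}.

\subsection{Refined Selmer schemes}\label{subsec:refined}

\begin{defn}[\cite{BD,BBK}]
For each prime~$\ell$, let $Z_\ell\subseteq H^1(G_\ell,U)$ be the Zariski closure of $j_\ell(\dX(\QQ_\ell))$ if $\ell\in S$, and of $j_\ell(\dX(\ZZ_\ell))$ if $\ell\notin S$. The \emph{refined Selmer scheme} $\Sel^{\min}_{S,2}$ parametrizes the classes in $H^1(G_\QQ,U)$ which restrict into~$Z_\ell$ for every~$\ell$. The locus $\dX(\ZZ_p)^{\min}_{S,2}$ is the preimage under $j_p\colon\dX(\ZZ_p)\to H^1(G_p,U)$ of the scheme-theoretic image of $\Sel^{\min}_{S,2}$.
\end{defn}

Group the coordinates on $\Sel_{S,2}$ into pairs $\xi_\ell=(x_\ell,y_\ell)$. Then $\Sel_{S,2}=(\AA^2)^S$, with $\GL_2(\QQ_p)$ acting diagonally. Let $C\subset\AA^2$ be the union of the two coordinate axes and the diagonal.

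\begin{lemma}\label{lem:refined}
If $2\in S$, then $\Sel^{\min}_{S,2}=C^S\subseteq\Sel_{S,2}$.
\end{lemma}

\begin{proof}
For $\ell\neq p$ we have $j_\ell(z)=(\ord_\ell(z),\ord_\ell(1-z))\in\AA^2$ by Lemma~\ref{lem:selmer} and~\ref{in:kummer}. A prime $\ell\notin T$ is odd, so $\dX(\ZZ_\ell)$ contains~$-1$ and $Z_\ell=\{0\}$. The conditions at these primes force a class to be unramified outside~$T$, and by~\ref{in:kummer} they hold on all of $H^1(G_T,U)$. Next, $Z_p=H^1_f(G_p,U)$ by~\ref{in:local} and Lemma~\ref{lem:selmer}. So the conditions outside~$S$ define $\Sel_{S,2}$.

For $\ell\in S$, the restriction of a class to~$G_\ell$ is~$\xi_\ell$, and we must show that $Z_\ell=C$. Since $z+(1-z)=1$, two of the numbers $\ord_\ell(z)$, $\ord_\ell(1-z)$ and~$0$ coincide, so $Z_\ell\subseteq C$. For $m\geq1$, the points $z=\ell^m$, $1-\ell^m$ and $\ell^{-m}$ map to $(m,0)$, $(0,m)$ and $(-m,-m)$, and these are dense in~$C$.
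\end{proof}

\subsection{The subgroup $S_3$}

For $\sigma\in S_3$, the functions $\sigma(z)$ and $1-\sigma(z)$ are, up to sign, monomials in $z^{\pm1}$ and $(1-z)^{\pm1}$. Their exponents form the rows of a matrix~$A_\sigma$, and $\sigma\mapsto A_\sigma$ is a homomorphism $S_3\to\GL_2(\ZZ)$. We let $S_3$ act on both Selmer schemes through it. The generators $z\mapsto1-z$ and $z\mapsto1/z$ give the maps
\[
(u,v)\mapsto(v,u)\qquad\text{and}\qquad(u,v)\mapsto(-u,v-u).
\]
These induce two different transpositions of the three lines of~$C$, so $S_3$ permutes the lines in all possible ways. Both have determinant~$-1$, so \eqref{eq:jp}, \ref{in:dilog} and Lemma~\ref{lem:action} show that $j_p$ is $S_3$-equivariant. As $\loc_p$ is equivariant too, we obtain the following.

\begin{lemma}\label{lem:orbits}
Let $W\subseteq\Sel^{\min}_{S,2}$ be a subvariety such that $Y=\loc_p(W)$ is closed in~$\AA^3$. If $S_3\cdot W$ and $\Sel^{\min}_{S,2}$ have the same image under $\loc_p$, then
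\[
\dX(\ZZ_p)^{\min}_{S,2}=S_3\cdot j_p^{-1}(Y).
\]
\end{lemma}

\begin{proof}
The image of $\Sel^{\min}_{S,2}$ is $S_3\cdot Y$. This set is closed, so it underlies the scheme-theoretic image. Its preimage under~$j_p$ is $S_3\cdot j_p^{-1}(Y)$.
\end{proof}

\section{Explicit Equations}

\subsection{The case of one prime}

Let $S=\{2\}$. Then $\Sel^{\min}_{S,2}=C=S_3\cdot W$, where $W$ is the line $x_2=0$. By Proposition~\ref{prop:loc} we have $\loc_p(0,y_2)=(0,\log(2)y_2,0)$, so the image of~$W$ is the line $u=w=0$. By~\eqref{eq:jp}, its preimage under~$j_p$ is given by $\log(z)=D(z)=0$, or equivalently by
\[
\log(z)=\Li_2(z)=0.
\]
The zeros of $\log$ in $\dX(\ZZ_p)$ are the $(p-1)$-st roots of unity other than~$1$. Lemma~\ref{lem:orbits} now gives the first theorem.

\begin{prop}[= Theorem~\ref{thm:A}]\label{prop:one}
For every odd prime~$p$,
\[
\dX(\ZZ_p)^{\min}_{\{2\},2}=S_3\cdot\{\zeta\in\ZZ_p:\zeta^{p-1}=1,\ \zeta\neq1,\ \Li_2(\zeta)=0\}.
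\]
\end{prop}

\subsection{The case of two primes}

Let $S=\{2,q\}$ with $q$ an odd prime, and put $c=c_{2,q}$. An alternating form on a plane is a multiple of the determinant, so Proposition~\ref{prop:loc} reads
\[
\loc_p(\xi_2,\xi_q)=\bigl(\log(2)\xi_2+\log(q)\xi_q,\ c\det(\xi_2,\xi_q)\bigr).
\]
By Lemma~\ref{lem:refined}, the refined Selmer scheme is the union of the nine planes $L\times L'$, where $L$ and~$L'$ are lines of~$C$. The determinant vanishes on $L\times L$, so this plane has the same image as $L\times\{0\}$, which lies in $L\times L'$ for every~$L'$. The six planes with $L\neq L'$ therefore account for the whole image. They form a single $S_3$-orbit, so we may take for~$W$ the plane $x_2=y_q=0$.

On~$W$ the localization map is
\[
(x_q,y_2)\mapsto\bigl(\log(q)x_q,\ \log(2)y_2,\ -c\,x_qy_2\bigr).
\]
Since $\log(2)\log(q)\neq0$, this is an isomorphism onto the closed surface
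\[
Y\colon\quad\log(2)\log(q)\,w+c\,uv=0.
\]
By~\eqref{eq:jp}, the set $j_p^{-1}(Y)$ is given by
\[
\log(2)\log(q)\,D(z)=c\log(z)\log(1-z).
\]
The identity $D(1-z)=-D(z)$ yields
\[
2D(z)=\Li_2(z)-\Li_2(1-z),\qquad\log(z)\log(1-z)=-\Li_2(z)-\Li_2(1-z).
\]
After substituting these, the equation becomes
\[
\bigl(\tfrac12\log(2)\log(q)+c\bigr)\Li_2(z)=\bigl(\tfrac12\log(2)\log(q)-c\bigr)\Li_2(1-z).
\]
By~\eqref{eq:a}, the two coefficients are $a_{2,q}$ and~$a_{q,2}$. Lemma~\ref{lem:orbits} and Corollary~\ref{cor:constants} complete the proof of the second theorem.

\begin{thm}[= Theorem~\ref{thm:B}]\label{thm:two}
For distinct odd primes $p$ and~$q$,
\[
\dX(\ZZ_p)^{\min}_{\{2,q\},2}=S_3\cdot\{z\in\dX(\ZZ_p):a_{2,q}\Li_2(z)=a_{q,2}\Li_2(1-z)\},
\]
where $a_{2,q}$ and $a_{q,2}$ are computable and not both zero.
\end{thm}

\begin{thebibliography}{DCW15x}

\bibitem[BBK+24]{BBK}
A.~J. Best, L.~A. Betts, T.~Kumpitsch, M.~L\"udtke, A.~W. McAndrew, L.~Qian, E.~Studnia and Y.~Xu, \emph{Refined Selmer equations for the thrice-punctured line in depth two}, Math. Comp. \textbf{93} (2024); arXiv:2106.10145.

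\bibitem[BD19]{BD}
L.~A. Betts and N.~Dogra, \emph{The local theory of unipotent Kummer maps and refined Selmer schemes}, arXiv:1909.05734.

\bibitem[BdJ08]{BdJ}
A.~Besser and R.~de~Jeu, \emph{$\mathrm{Li}^{(p)}$-service? An algorithm for computing $p$-adic polylogarithms}, Math. Comp. \textbf{77} (2008), 1105--1134.

\bibitem[BK90]{BK}
S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift, Vol.~I, Birkh\"auser, 1990, 333--400.

\bibitem[BKL23]{BKL}
L.~A. Betts, T.~Kumpitsch and M.~L\"udtke, \emph{Chabauty--Kim, finite descent, and the Section Conjecture for locally geometric sections}, arXiv:2305.09462.

\bibitem[CDC20]{CDC}
D.~Corwin and I.~Dan-Cohen, \emph{The polylog quotient and the Goncharov quotient in computational Chabauty--Kim theory~I}, Int. J. Number Theory \textbf{16} (2020).

\bibitem[Col82]{Col}
R.~F. Coleman, \emph{Dilogarithms, regulators and $p$-adic $L$-functions}, Invent. Math. \textbf{69} (1982), 171--208.

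\bibitem[DCW15]{DCW}
I.~Dan-Cohen and S.~Wewers, \emph{Explicit Chabauty--Kim theory for the thrice punctured line in depth two}, Proc. Lond. Math. Soc. \textbf{110} (2015), 133--171; arXiv:1209.0276.

\bibitem[Del89]{Del}
P.~Deligne, \emph{Le groupe fondamental de la droite projective moins trois points}, Galois groups over~$\QQ$, Math. Sci. Res. Inst. Publ. \textbf{16}, Springer, 1989, 79--297.

\bibitem[Kim05]{Kim05}
M.~Kim, \emph{The motivic fundamental group of $\PP^1\setminus\{0,1,\infty\}$ and the theorem of Siegel}, Invent. Math. \textbf{161} (2005), 629--656.

\bibitem[Kim09]{Kim09}
M.~Kim, \emph{The unipotent Albanese map and Selmer varieties for curves}, Publ. Res. Inst. Math. Sci. \textbf{45} (2009), 89--133.

\bibitem[Kim10]{Kim10}
M.~Kim, \emph{Massey products for elliptic curves of rank~$1$}, J. Amer. Math. Soc. \textbf{23} (2010), 725--747; arXiv:0901.4668.

\bibitem[Kim12]{Kim12}
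M.~Kim, \emph{Tangential localization for Selmer varieties}, Duke Math. J. \textbf{161} (2012), 173--199.

\bibitem[LL26]{LL}
X.~Li and M.~L\"udtke, \emph{Polylogarithmic Chabauty--Kim loci over number fields}, arXiv:2608.20615.

\bibitem[L\"ud24]{Lud24}
M.~L\"udtke, \emph{Refined Chabauty--Kim computations for the thrice-punctured line over $\ZZ[1/6]$}, arXiv:2402.03573.

\bibitem[L\"ud26]{Lud26}
M.~L\"udtke, \emph{The motivic Selmer scheme of the thrice-punctured line}, arXiv:2608.11509.

\bibitem[Mil71]{Mil}
J.~Milnor, \emph{Introduction to algebraic $K$-theory}, Ann. of Math. Stud. \textbf{72}, Princeton University Press, 1971.

\bibitem[Ols11]{Ols}
M.~C. Olsson, \emph{Towards non-abelian $p$-adic Hodge theory in the good reduction case}, Mem. Amer. Math. Soc. \textbf{210} (2011), no.~990.

\bibitem[Sou81]{Sou}
C.~Soul\'e, \emph{On higher $p$-adic regulators}, Algebraic $K$-theory, Evanston 1980, Lecture Notes in Math. \textbf{854}, Springer, 1981, 372--401.

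\end{thebibliography}

\end{document}
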